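\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Sph}{\mathbb S}
\newcommand{\ham}{\mathsf H}
\newcommand{\av}{\mathsf A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\ep}{\epsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
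\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1: #2.} }

\title[Weyl remainders below $\lambda^{d-3/2}$]{Weyl remainders below $\lambda^{d-3/2}$ for homogeneous perturbations of the harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the eigenvalues of the harmonic oscillator on $\RR^d$, $d\ge2$, after adding an isotropic pseudodifferential operator of order $1$. Doll--Gannot--Wunsch proved a Weyl law with remainder $o(\lambda^{d-1})$. We obtain $o(\lambda^{d-3/2})$ under a Morse--Bott type hypothesis and an arithmetic condition on the averaged flow, which allows all orbits to be closed. The arithmetic condition cannot be dropped, and the bound is optimal in this class. For almost every smooth or analytic perturbation the remainder is $O(\lambda^{d-13/8+\ep})$, and it is $O(\lambda^{d-7/4+\ep})$ in $L^{12}$ mean. The last exponent is optimal when $d=2$.
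\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Fix $d\ge2$, put $p_2=\frac12(|x|^2+|\xi|^2)$, and write $H_0=\Op_W(p_2)$ for the harmonic oscillator on $\RR^d$. We study
\[
H=\Op_W(p),\qquad p\sim p_2+p_1+p_0+\cdots,
\]
where $p$ is a real classical isotropic symbol whose term $p_j$ has degree $j$ in $(x,\xi)$. Let $N(\lambda)$ be the number of eigenvalues of $H$ in $(-\infty,\lambda]$.

The Hamilton field $\ham_0$ of $p_2$ generates a circle action, and the quotient of $\Sph=\{p_2=1\}$ by this action is $X=\mathbb{CP}^{d-1}$. We give $X$ its $U(d)$-invariant probability measure $d\theta$, and identify functions on $X$ with circle-invariant functions on $\RR^{2d}\setminus0$ that are homogeneous of degree $0$. Let $\av$ denote the mean over the circle action, and let $\{a,b\}=\ham_ab$. Define functions on $X$ by
\[
q=(\av p_1)|_{\Sph},\qquad q_0=\av\big(p_0+\tfrac12\{a,p_1\}\big)\big|_{\Sph},
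\]
where $\ham_0a=p_1-\av p_1$ and $\av a=0$. The main theorem of Doll--Gannot--Wunsch \cite[Theorem 1.2]{DGW} gives
\begin{equation}\label{eq:DGW}
N(\lambda)=(2\pi)^{-d}\vol\{p\le\lambda\}+o(\lambda^{d-1})
\end{equation}
if $dq$ vanishes to infinite order only on a null set.

To go further we need one more term. With $\psi(y)=y-\lfloor y\rfloor-\frac12$, set
\[
Q(\lambda)=-\frac{\lambda^{d-1}}{(d-1)!}\int_X\psi\Big(\lambda-\frac d2-\lambda^{1/2}q-q_0+\frac{q^2}2\Big)\,d\theta,
\]
and define the remainder $R$ by
\[
N(\lambda)=(2\pi)^{-d}\vol\{p\le\lambda\}+Q(\lambda)+R(\lambda).
\]
Say that a function on $X$ \emph{has rank $k$} if its Hessian has rank at least $k$ at every critical point. This includes the Morse--Bott functions with $k$ nondegenerate directions considered in \cite{DGW}. If $q$ has rank $k\ge1$, then $Q(\lambda)=O(\lambda^{d-1-k/4})$, by the Fourier series of $\psi$ and stationary phase.

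The Hamilton flow of $q$ on $\Sph$ descends to a flow $\varphi_t$ on $X$. Call a noncritical point $\theta\in X$ \emph{resonant} if, for some $t\ne0$,
\[
\varphi_t(\theta)=\theta,\qquad D\varphi_t(\theta)=I+c\,\ham_q\otimes dq\quad\text{with }c\in2\pi\QQ.
\]

\begin{theorem}\label{thm:det}
If $q$ has rank $2$ and the resonant points have measure zero, then
\[
R(\lambda)=o(\lambda^{d-3/2}).
\]
If moreover $q$ has rank $3$, then \eqref{eq:DGW} holds with remainder $o(\lambda^{d-3/2})$.
\end{theorem}

The resonance hypothesis holds if the periodic points of $\varphi_t$ form a null set, but it is much weaker. For example, when $d=2$ almost every orbit is closed, and the hypothesis says that the derivative of the period with respect to $q$ lies outside $2\pi\QQ$ almost everywhere. This arithmetic really governs the remainder:

\begin{proposition}\label{prop:example}
For each $d\ge2$ there is a smooth family of symbols $p^a$, $0\le a\le1$, with $q$ Morse, such that
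\begin{enumerate}[(i)]
\item for irrational $a$, Theorem \ref{thm:det} applies;
\item for rational $a$, $R(\lambda)\ne o(\lambda^{d-3/2})$;
\item for every positive function $\gamma(\lambda)\to0$ there is an irrational $a$ with $R(\lambda)\ne O(\gamma(\lambda)\lambda^{d-3/2})$.
\end{enumerate}
\end{proposition}

Our second theorem shows that for typical perturbations the remainder is nevertheless smaller by a power of $\lambda$. Let $w\colon[0,\infty)\to[0,\infty)$ be increasing and concave, with $w(l)/\log l\to\infty$. Let $\pi_l$ be the projection onto spherical harmonics of degree $l$ on $\Sph$, with real orthonormal basis $(Y_{lm})_m$. Let $\cA_w\subset C^\infty(\Sph;\RR)$ be the Fr\'echet space defined by the norms
\[
\|u\|_\sigma=\sum_le^{\sigma w(l)}\|\pi_lu\|_{L^2},\qquad0<\sigma<1.
\]
For independent standard Gaussians $\omega_{lm}$, the series
\[
v=\sum_{l,m}e^{-w(l)}\omega_{lm}Y_{lm}
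\]
lies in $\cA_w$ almost surely. Extend $v$ homogeneously with degree $1$. Throughout, $\zeta$ is a smooth radial function which is $0$ near the origin and $1$ near infinity.

\begin{theorem}\label{thm:random}
Suppose that $p_1,p_0,p_{-1}$ restrict to elements of $\cA_w$, and replace $p$ by $p+\zeta v$. Then almost surely $q$ is Morse and, for every $\ep>0$,
\begin{gather}
R(\lambda)=O(\lambda^{d-13/8+\ep}),\label{eq:pointwise}\\
\Big(\frac1\Lambda\int_\Lambda^{2\Lambda}|R(\lambda)|^{12}\,d\lambda\Big)^{1/12}=O(\Lambda^{d-7/4+\ep}).\label{eq:mean}
\end{gather}
If $d=2$, then also, almost surely,
\begin{equation}\label{eq:lower}
\frac1\Lambda\int_\Lambda^{2\Lambda}|R(\lambda)|\,d\lambda\ne o(\Lambda^{1/4}).
\end{equation}
\end{theorem}

If $d\ge3$ and $q$ is Morse, then $Q(\lambda)=O(\lambda^{d-2})$, so \eqref{eq:pointwise} reads
\[
N(\lambda)=(2\pi)^{-d}\vol\{p\le\lambda\}+O(\lambda^{d-13/8+\ep}).
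\]
Every $p$ satisfies the hypothesis of Theorem \ref{thm:random} for some $w$: take $w(l)=\int_0^l\kappa(t)(1+t)^{-1}dt$, with $\kappa$ concave and increasing slowly enough from $1$ to $\infty$. Adding a constant to $w$ makes $v$ as small as desired. The choice $w(l)=l$ gives real-analytic perturbations.

In view of \eqref{eq:mean} and \eqref{eq:lower}, one expects \eqref{eq:pointwise} to hold with $7/4$ in place of $13/8$. For $d=2$ this is an analogue of Hardy's conjecture in the circle problem. We do not prove it, and we do not claim that \eqref{eq:mean} is optimal for $d\ge3$.

\subsection{Strategy of proof}
After averaging, $H$ preserves the eigenspaces of $H_0$. About $M=\lambda^{1/2}$ of them contribute to $R(\lambda)$, each by roughly $\lambda^{d-2}$. Both theorems come from cancellation \emph{between} these contributions.

For Theorem \ref{thm:det}, the closed orbits of $\varphi_t$ give an exponential sum over the eigenspaces. The second difference of its phase is the derivative of the period, and van der Corput's inequality applies.

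For Theorem \ref{thm:random} no information on $\varphi_t$ is used. Replacing $q$ by $G(q)$, for a polynomial $G$ near the identity, only changes the energies at which the individual counting functions are evaluated. As a function of the coefficients of $G$, the remainder then has frequencies on the cone over the moment curve, and decoupling gives square root cancellation in $L^{12}$. Up to a negligible error, the substitution $q\mapsto G(q)$ nearly preserves the Gaussian measure. This transfers the estimate to the random operator.

\subsection{Prior results}
The remainder $O(\lambda^{d-1})$ is due to Helffer--Robert \cite{HR}. The refinement \eqref{eq:DGW} rests on bounds for the singularities of $\Tr e^{-itH}$ at fixed times. Doll--Zelditch \cite{DZ} computed those singularities for Morse $q$, adapting Weinstein's averaging method \cite{We} and passing to operators on the eigenspaces of $H_0$. We use the same reduction; see also Charles--V\~u Ng\d{o}c \cite{CV}.

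In a semiclassical setting, Ivrii showed that a nondegenerate perturbation of relative size $\eta$ of a periodic flow improves the remainder by a factor $\eta$; see \cite{Iv} and its references. Here $\eta=\lambda^{-1/2}$, which leads to the scale $\lambda^{d-3/2}$. Our concern is what happens below that scale. The Tauberian step in Theorem \ref{thm:det} is in the tradition of \cite{DG,SV}.

Averaging a counting function over parameters goes back at least to Kendall \cite{Ke}. Our $L^{12}$ estimate uses the cone decoupling theorem of Bourgain--Demeter \cite{BD}. Its proof adapts Bourgain's bilinear iteration for curves \cite{Bo} and the Bourgain--Guth reduction \cite{BG}. For the semiclassical calculus, WKB parametrices and Fourier integral operators we refer to \cite{GS,Zw}.

\section{The isotropic calculus on eigenspaces}

We write $\Gamma^m$ for the isotropic symbols of order $m$, and $H^s_{\rm iso}$ for the isotropic Sobolev spaces, as in \cite[\S2]{DGW}. All estimates in this section are uniform over bounded sets of symbols.

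\subsection{Averaging}

\begin{lemma}\label{lem:average}
There are $q_{-1}\in C^\infty(X;\RR)$ and a unitary operator $U$ such that
\[
\tilde p=p_2+\zeta\,(p_2^{1/2}q+q_0+p_2^{-1/2}q_{-1}),\qquad\tilde H=\Op_W(\tilde p)
\]
satisfy
\[
\tilde H-CH_0^{-1}\le UHU^*\le\tilde H+CH_0^{-1}.
\]
For large $\lambda$, $\vol\{p\le\lambda\}$ lies between the two numbers $\vol\{\tilde p\le\lambda\pm C/\lambda\}$. The functions $q_0,q_{-1}$ are obtained from $p_1,p_0,p_{-1}$ by finitely many linear combinations, Poisson brackets, and applications of $\av$ and $\ham_0^{-1}(1-\av)$.
\end{lemma}

\begin{proof}
Let $A=\Op_W(a)$ with $a\in\Gamma^1$ real. Since $[H_0^k,A]H_0^{-k}$ is bounded for each $k$, the operator $A$ is essentially self-adjoint and $e^{itA}$ preserves every $H^s_{\rm iso}$. For $b\in\Gamma^m$, the symbol of $i[A,\Op_W(b)]$ is $\{a,b\}\in\Gamma^{m-1}$ modulo $\Gamma^{m-5}$. By Taylor's formula,
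\[
e^{iA}He^{-iA}=\Op_W\Big(\sum_{j\le3}\ham_a^jp/j!\Big)
\]
modulo an operator mapping $H^s_{\rm iso}\to H^{s+2}_{\rm iso}$ for all $s$. The same sum equals $p\circ\exp\ham_a+O(\ang{(x,\xi)}^{-2})$, and $\exp\ham_a$ preserves volume.

If $b_m$ is the term of degree $m$ in the symbol, choosing $a=\zeta\ham_0^{-1}(1-\av)b_m$ replaces $b_m$ by $\av b_m$ and leaves the higher terms unchanged. Do this for $m=1,0,-1$ in turn. After the first step the term of degree $0$ is $p_0+\frac12\{a,p_1+\av p_1\}$. Its mean is $q_0$, because $\av\{a,\av p_1\}=\{\av a,\av p_1\}=0$. The final error $E$ has $H_0^{1/2}EH_0^{1/2}$ bounded, which gives the operator inequalities.
\end{proof}

As a check on the bracket term, $p=p_2+x_1$ gives $q=0$ and $q_0=-\frac12$, in agreement with completing the square.

\subsection{Restriction to an eigenspace}
For $\nu=n+d/2$, $n\in\mathbb N$, put
\[
\cH_\nu=\ker(H_0-\nu),\qquad D_\nu=\dim\cH_\nu=\binom{n+d-1}{d-1},\qquad h=1/\nu.
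\]
A dilation identifies $\cH_\nu$ with $\ker P_0$, where $P_0=\Op_h(p_2-1)$ and $\Op_h$ is the semiclassical Weyl quantization. Quantizations of invariant symbols commute with $P_0$. For invariant $a$ the Moyal formula gives exactly
\[
\Op_h(a)P_0=\Op_h\Big((p_2-1)a-\frac{h^2}8\sum_j(\partial_{x_j}^2+\partial_{\xi_j}^2)a\Big).
\]
Thus an invariant symbol with bounded derivatives which vanishes on $\Sph$ acts on $\cH_\nu$ as $O(h^2)$. By iteration, one which vanishes near $\Sph$ acts as $O(h^\infty)$.

Fix $\chi,\chi_1\in C_c^\infty((0,\infty))$, with $\chi_1=1$ near $1$ and $\chi=1$ near $\supp\chi_1$. The group $U(d)$ acts irreducibly on $\cH_\nu$, so $\Op_h(\chi(p_2))$ acts there as a scalar $\iota_\nu=1+O(h^\infty)$. For large $\nu$ and $f\in C^\infty(X)$, set
\[
T_\nu(f)=\iota_\nu^{-1}\Op_h(\chi(p_2)f)|_{\cH_\nu}.
\]
Its norm is bounded by a $C^k$ norm of $f$. For real $f$, let $N_\nu(f;E)$ count the eigenvalues of $T_\nu(f)$ in $(-\infty,E]$.

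\begin{lemma}\label{lem:blocks}
\begin{enumerate}[(i)]
\item $T_\nu(1)=I$ and $\Tr T_\nu(f)=D_\nu\int_Xf\,d\theta$.
\item $T_\nu(f)T_\nu(g)=T_\nu\big(fg+\frac h{2i}\{f,g\}|_\Sph\big)+O(h^2)$.
\item If $b\in\Gamma^m$ is invariant, then
\[
\Op_W(b)|_{\cH_\nu}=T_\nu\big(b(\nu^{1/2}\,\cdot)|_\Sph\big)+O(\nu^{m/2-2}).
\]
\item Let $e,e^{-1},f$ be real and bounded in $C^\infty(X)$, let $E$ be bounded, and let $\kappa\ge h^2$. If $B=T_\nu(e^2(f-E))+O(\kappa)$ is self-adjoint, then the number of its nonpositive eigenvalues lies between $N_\nu(f;E-C\kappa)$ and $N_\nu(f;E+C\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functional $f\mapsto\Tr T_\nu(f)$ is $U(d)$-invariant, which gives (i). Parts (ii) and (iii) follow from the composition formula and the remarks above. In (iii) one first discards $(1-\chi(p_2/\nu))b$ by composing with $\Op_W(\chi_1(p_2/\nu))$, which is $I+O(h^\infty)$ on $\cH_\nu$.

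By (ii), $T_\nu(e)$ has a uniformly bounded inverse, and $B=T_\nu(e)(T_\nu(f)-E)T_\nu(e)+O(\kappa)$, since the terms of order $h$ cancel. So $B$ lies between the operators $T_\nu(e)(T_\nu(f)-E\pm C\kappa)T_\nu(e)$. Sylvester's law of inertia gives (iv).
\end{proof}

\section{The trace for short times}\label{sec:short}

Let $\cF\subset C^\infty(X;\RR)$ be a compact set of functions of rank $2$. Having rank $2$ is an open condition. Constants in this section are uniform for $f\in\cF$. Put $V(f;E)=\int_{\{f\le E\}}d\theta$.

By the Morse lemma with parameters, $f$ is locally either a coordinate or of the form $\pm y_1^2\pm y_2^2+e(y')$. Consequently, for $b$ bounded in $C^\infty(X)$,
\begin{equation}\label{eq:decay}
\int_Xe^{i\tau f}b\,d\theta=O(\ang\tau^{-1}),
\end{equation}
and there is a probability measure $m_f$ on $\RR$ such that
\begin{equation}\label{eq:density}
\partial_EV(f;E)\le C\int\log(2+|E-e|^{-1})\,dm_f(e).
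\end{equation}
In particular $V$ has modulus of continuity $O(\delta\log(1/\delta))$.

Fix $L\ge4$ with $|f|\le L/4$ and $\|T_\nu(f)\|\le L/4$ on $\cF$. For the rest of the paper $\lambda$ is large, and
\[
M=\lambda^{1/2},\qquad\mu=M^{-1},\qquad E_\nu=\frac{\lambda-\nu}M,\qquad\cI=\{\nu:|E_\nu|\le L\}.
\]
For $\nu\in\cI$, define
\[
r_\nu(E)=r_\nu(f;E)=\lambda^{2-d}\big(N_\nu(f;E)-D_\nu V(f;E)\big).
\]
This function is supported in $[-L/4,L/4]$ and has total variation $O(\lambda)$.

\subsection{Parametrix}

\begin{lemma}\label{lem:trace}
There is $t_0>0$ such that, for $|t|\le t_0$,
\begin{equation}\label{eq:trace}
\Tr e^{-it\nu T_\nu(f)}=D_\nu\int_Xe^{-it\nu f}a(t,h,\theta)\,d\theta+O(h^\infty),
\end{equation}
where $a$ is smooth up to $h=0$. Moreover, $\hat r_\nu(\tau)=O(h)$ for $|\tau|\le2$, and
\begin{equation}\label{eq:rhat}
\hat r_\nu(\tau)=h\int_Xe^{-i\tau f}b_\nu(\tau,\theta)\,d\theta+O(h^\infty),\qquad1\le|\tau|\le t_0\nu,
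\end{equation}
where $|\partial_\tau^j\partial_\theta^\alpha b_\nu|\le C_{j\alpha}|\tau|^{1-j}$.
\end{lemma}

\begin{proof}
Let $P=\Op_h(\chi(p_2)f)$ and $B=\Op_h(\chi_1(p_2))$. Since $P_0/h$ has integer spectrum, for bounded $t$ we have
\begin{equation}\label{eq:project}
\Tr e^{-it\nu T_\nu(f)}=\frac1{2\pi}\int_{\RR/2\pi\ZZ}\Tr\big(e^{-i(sP_0+tP)/h}B\big)\,ds+O(h^\infty).
\end{equation}
Put $k=s(p_2-1)+t\chi(p_2)f$. If $s$ stays away from $2\pi\ZZ$ and $t_0$ is small, then $\exp\ham_k$ has no fixed point on $\supp\chi_1(p_2)$, and the integrand is $O(h^\infty)$. For small $(s,t)$, the WKB construction expresses the integrand, modulo $O(h^\infty)$, as
\[
h^{-d}\int e^{i(S(1,z)-x\cdot\eta)/h}\tilde a(s,t,z,h)\,dz,\qquad z=(x,\eta).
\]
Here $\tilde a$ is a compactly supported classical amplitude, and $S(\sigma,z)$ solves $\partial_\sigma S+k(x,\partial_xS)=0$ with $S(0,z)=x\cdot\eta$.

We change variables so that the phase becomes $-k$, by a device of Tougeron \cite{To}. The vector $u=\partial_xS-\eta$ vanishes at $\sigma=0$ and satisfies
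\[
\partial_\sigma u=-k_x(z)-S_{xx}k_\xi(z)+Zu
\]
for a smooth matrix $Z$. So $u$ is a smooth matrix times $\nabla k(z)$. The eikonal equation then gives
\[
S(1,z)-x\cdot\eta=-k-\ang{W_0\nabla k,\nabla k}
\]
with $W_0$ smooth. For any matrix $W$, Taylor's formula gives
\[
k(z+W\nabla k)=k+\ang{(W+W^TKW)\nabla k,\nabla k},
\]
where $K=\int_0^1(1-\sigma)k''(z+\sigma W\nabla k)\,d\sigma$ is small along with $(s,t)$. Solve $W+W^TKW=W_0$ by the implicit function theorem. The map $z\mapsto z+W\nabla k$ is $C^1$-close to the identity, and is the required change of variables.

On the support of the new amplitude, the phase is $-s(p_2-1)-tf$. Use polar coordinates, apply stationary phase in $(s,p_2)$, and integrate over the fibers of $\Sph\to X$. Since $h^{d-1}D_\nu$ is a polynomial in $h$ which is nonzero at $0$, this proves \eqref{eq:trace}.

For $\tau$ in any bounded set, Lemma \ref{lem:blocks}(ii) and Duhamel's formula give $e^{-i\tau T_\nu(f)}=T_\nu(e^{-i\tau f})+O(h^2|\tau|)$. Hence
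\begin{equation}\label{eq:fixedtau}
\Tr e^{-i\tau T_\nu(f)}-D_\nu\int e^{-i\tau f}d\theta=O(D_\nu h^2|\tau|).
\end{equation}
The left side is $i\tau\lambda^{d-2}\hat r_\nu(\tau)$, which gives the bound for $|\tau|\le2$. Now write
\[
a=a_0(\theta)+ta_1(\theta)+ha_2(\theta)+t^2e_2+the_1+h^2e_0
\]
with smooth $e_j(t,h,\theta)$. Put $t=h\tau$ in \eqref{eq:trace} and compare with \eqref{eq:fixedtau} as $h\to0$. For every real $\tau$ we obtain
\[
\int e^{-i\tau f}(a_0-1)\,d\theta=\int e^{-i\tau f}(\tau a_1+a_2)\,d\theta=0.
\]
Thus \eqref{eq:rhat} holds, with $b_\nu$ a bounded multiple of $\tau e_2+e_1+\tau^{-1}e_0$ evaluated at $t=h\tau$.
\end{proof}

\subsection{Counting functions}
Choose a real even $\phi_0\in C_c^\infty((-t_0/4,t_0/4))$ equal to $1$ on $[-t_0/8,t_0/8]$. Let $r^\flat_\nu=\phi_0(D_E/\lambda)r_\nu$ be the low frequency part of $r_\nu$. Call a family $(y_\nu)_{\nu\in\cI}$ \emph{separated} if its points are at least $1/(2M)$ apart.

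\begin{lemma}\label{lem:count}
\begin{enumerate}[(i)]
\item We have $|r_\nu^\flat|\le C$ and $|r_\nu|\le C\log M$. For separated families, $\sum_\cI|r_\nu(y_\nu)|^4\le CM$.
\item If $|df|\ge\delta$ on $\{|f-E|\le\delta\}$, then $|r^\flat_\nu(E)|\le C_\delta h$.
\item If $\cF$ consists of Morse functions, then $\sum_\cI|r_\nu^\flat(y_\nu)|\le C$ for separated families.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:trace} and \eqref{eq:decay}, $\hat r_\nu=O(h)$ on $|\tau|\le t_0\nu$. Hence $r_\nu^\flat=O(1)$.

Let $\varrho\ge0$ be a nonzero Schwartz function with $\supp\hat\varrho\subset(-t_0,t_0)$. By \eqref{eq:trace},
\[
\int\varrho(\nu(E-E'))\,dN_\nu(E')\le CD_\nu\int\ang{\nu(E-E')}^{-2}dV(E')+O(h^\infty).
\]
Convolving with $\nu\ang{\nu\,\cdot}^{-2}$ shows that $\varrho$ may be replaced on the left by $\ang\cdot^{-2}$. Now $r_\nu-r_\nu^\flat$ is the convolution of the measure $dr_\nu$ with a kernel of size $O(\ang{\lambda\,\cdot}^{-2})$. Using \eqref{eq:density}, we get
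\begin{align*}
|r_\nu(E)|&\le C+C\lambda\int\ang{\lambda(E-E')}^{-2}dV(E')\\
&\le C\int\log\Big(2+\frac1{|E-e|+\lambda^{-1}}\Big)dm_f(e).
\end{align*}
This and Jensen's inequality prove (i).

In (ii) and (iii), bounded frequencies contribute $O(h)$, so we use \eqref{eq:rhat}. For (ii), integrate by parts in $\theta$ where $|f-E|\le\delta$, and in $\tau$ where $|f-E|\ge\delta/2$.

If $f$ is Morse, stationary phase writes the integral in \eqref{eq:rhat} as $\sum_ce^{-i\tau c}b_c(\tau)$. The sum is over critical values, and each $b_c$ is a symbol of order $0$. A dyadic decomposition in $\tau$ gives
\[
|r_\nu^\flat(E)|\le Ch+Ch\sum_c\sum_{1\le2^j\le C\lambda}2^j\ang{2^j(E-c)}^{-2}\le Ch+C\sum_c\ang{\lambda(E-c)}^{-1}.
\]
Summing over a separated family proves (iii).
\end{proof}

\section{Closed orbits}

\begin{proposition}\label{prop:orbits}
Let $q$ satisfy the hypotheses of Theorem \ref{thm:det}, and let $f=q+\mu g_1+\mu^2g_2$ with fixed $g_1,g_2\in C^\infty(X;\RR)$. Then, uniformly for $|u|\le1$,
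\[
\sum_{\nu\in\cI}r_\nu(f;E_\nu+u/\nu)=o(M).
\]
\end{proposition}

\begin{proof}
\step1{Tauberian reduction}
The critical values of $q$ form a compact null set. Cover them by finitely many open intervals of total length $\delta$. By Lemma \ref{lem:count}(i) and H\"older's inequality, the $E_\nu$ in these intervals contribute $O(\delta^{3/4}M)$ for large $M$. So it suffices to show that
\[
F(u)=M^{-1}\sum_\cI\beta(E_\nu)r_\nu(E_\nu+u/\nu)\to0
\]
uniformly on $[-1,1]$, for each smooth $\beta\ge0$ with compact support in the regular values of $q$ in $(-L,L)$.

The function $F$ vanishes for $|u|\ge4L\lambda$. For the other $u$, the points $E_\nu+u/\nu$ are separated, so $F$ is uniformly bounded. Since $N_\nu$ is increasing, $F'\ge-C_\beta$ on $[-2,2]$. It is therefore enough to prove that $F\to0$ weak-$*$ in $L^\infty(\RR)$. By density we may test against $\hat\phi$ with $\phi\in C_c^\infty(\RR)$.

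If $\supp\phi\subset(-t_0/16,t_0/16)$, the pairing is unchanged when $r_\nu$ is replaced by $r^\flat_\nu$, and it tends to zero by Lemma \ref{lem:count}(i),(ii). If $0\notin\supp\phi$, then $V$ contributes $O(h^\infty)$ by nonstationary phase. It remains to prove, for $\phi\in C_c^\infty(\RR\setminus0)$, that
\begin{equation}\label{eq:goal}
M^{-1}\sum_\cI\beta(E_\nu)\,\lambda^{2-d}\int\phi(t)e^{it\nu E_\nu}\Tr e^{-it\nu T_\nu(f)}\,dt\to0.
\end{equation}

\step2{Stationary phase}
Insert \eqref{eq:project}, treating $\mu$ and $E=E_\nu$ as smooth parameters. Take a finite partition of unity in $s,t,E$ and phase space. By ellipticity and Egorov's theorem, we need only consider small neighborhoods of points where, at $\mu=0$, we have $p_2=1$, $f=E$, and $\kappa_{s,t}=\exp(s\ham_0+t\ham_f)$ has a fixed point.

There $p_2$ and $f$ Poisson commute and have independent differentials. Choose symplectic coordinates $(y,\eta)$, smooth in $\mu$, with $\eta_1=p_2-1$ and $\eta_2=f$. Write $z=(y_3,\dots,y_d,\eta_3,\dots,\eta_d)$; these variables are absent if $d=2$. The map $\kappa_{s,t}$ preserves $\eta_1,\eta_2$ and commutes with translations in $y_1,y_2$. By a linear symplectic change of $z$, arrange that the vertical Lagrangian subspace in the $z$ variables is transverse to the image of the horizontal one under the linearized map. Then the family $\kappa_{s,t}$ has a generating function
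\begin{equation}\label{eq:generating}
y\cdot\eta-s\eta_1-t\eta_2+\tilde\Phi(\eta_1,\eta_2,z;\mu).
\end{equation}

Conjugate by a microlocally unitary Fourier integral operator quantizing the coordinates. The localized propagator is an oscillatory integral with generating function \eqref{eq:generating}, prefactor $h^{-d}$, and a classical amplitude smooth in $\mu$. Taking the trace and integrating in $s,t$ gives the phase
\[
-s\eta_1-t(\eta_2-E)+\tilde\Phi.
\]
It is nondegenerate in $(s,t,\eta_1,\eta_2)$. Put $\Phi(E,z;\mu)=\tilde\Phi(0,E,z;\mu)$. After stationary phase in these four variables and integration in $y_1,y_2$, the contribution to \eqref{eq:goal} is
\begin{equation}\label{eq:expsum}
\int M^{-1}\sum_\cI e^{i\nu\Phi(E_\nu,z;\mu)}b(E_\nu,z)\,dz+O(\mu).
\end{equation}
Here $b\in C_c^\infty$ is fixed. The stationary value of $t$ is $\partial_E\Phi$, which is nonzero on $\supp b$.

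\step3{Summation over eigenspaces}
Write $\Phi_0=\Phi|_{\mu=0}$, and define subsets of $\supp b$ by
\[
\Sigma=\{\partial_z\Phi_0=0\},\qquad Z=\{\partial_E^2\Phi_0\in2\pi\QQ\}.
\]
The functions $(y_2,E,z)$ are local coordinates on $X$. By \eqref{eq:generating}, points with $(E,z)\in\Sigma$ are fixed by $\varphi_t$ for $t=\partial_E\Phi_0$. At a density point of $\Sigma$ the differential of $\partial_z\Phi_0$ vanishes, so
\[
D\varphi_t=I-(\partial_E^2\Phi_0)\,\ham_q\otimes dq.
\]
The hypothesis on resonant points therefore implies that $\Sigma\cap Z$ is null.

Integrating by parts in $z$, we may multiply $b$ in \eqref{eq:expsum} by a cutoff with values in $[0,1]$, supported in any given neighborhood $\Omega$ of $\Sigma$. Fix $z$, and denote the resulting summands by $c_\nu$. Van der Corput's inequality says that, for fixed $K$ and large $M$,
\[
\Big|M^{-1}\sum c_\nu\Big|^2\le\frac CK+C\max_{1\le j<K}\Big|M^{-1}\sum c_{\nu+j}\bar c_\nu\Big|.
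\]
Since $\nu=M^2-ME_\nu$, the second derivative of $\nu\Phi(E_\nu,z;\mu)$ in $\nu$ is $\partial_E^2\Phi_0+O(\mu)$. Hence the phase $\vartheta_\nu$ of $c_{\nu+j}\bar c_\nu$ has increments $j\partial_E^2\Phi_0(E_\nu,z)+O(\mu)$. Outside any neighborhood of the closed set $\{j\partial_E^2\Phi_0\in2\pi\ZZ\}$, we thus have
\[
e^{i\vartheta_\nu}=\frac{e^{i\vartheta_{\nu+1}}-e^{i\vartheta_\nu}}{e^{ij\partial_E^2\Phi_0(E_\nu,z)}-1}+O(\mu).
\]
Summation by parts bounds that part of the sum by $O(1)$. Estimate the rest trivially, shrink the neighborhood, and let $K\to\infty$. This gives
\[
\limsup_{\lambda\to\infty}\Big|M^{-1}\sum c_\nu\Big|^2\le C\,\big|\{E:(E,z)\in\Omega\cap Z\}\big|,
\]
with $C$ independent of $\Omega$. By Fatou's lemma and Cauchy--Schwarz, the upper limit of the modulus of \eqref{eq:expsum} is at most $C|\Omega\cap Z|^{1/2}$. This tends to zero as $\Omega$ shrinks to $\Sigma$.
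\end{proof}

\section{Decoupling}

We use \cite[Theorem 1.2]{BD} for the cone in $\RR^3$, in the following linearly equivalent form. Partition $[0,1]$ into intervals $J$ by a grid of mesh $\delta$. Suppose that $F_J\in\mathcal S(\RR^3)$ has Fourier support within distance $C_1$ of
\[
\{\tau(1,z,z^2):z\in J,\ C_1^{-1}\le\delta^2|\tau|\le C_1\}.
\]
Then for every $\ep>0$,
\begin{equation}\label{eq:BD}
\Big\|\sum F_J\Big\|_6\le C(C_1,\ep)\,\delta^{-\ep}\Big(\sum\|F_J\|_6^2\Big)^{1/2}.
\end{equation}
By Fubini's theorem and Minkowski's inequality, the same estimate holds on $\RR^6$ if the hypothesis holds on every coset of a three-dimensional subspace.

Identify $s\in\RR^6$ with the polynomial $P_s(y)=\sum_{i=0}^5s_iy^i$.

\begin{proposition}\label{prop:ridge}
Let $M\ge2$ and $T\ge M^2$, and let the points $y_n\in[-2L,2L]$ be $M^{-1}$-separated. Suppose that $u_n$ has Fourier support in $\{T\le|\tau|\le4T\}$, with $\|u_n\|_{L^\infty(\RR)}\le1$ and $\|u_n\|_{L^1(\RR)}\le\beta$. Let $S(s)$ be a sum of $m$ distinct terms $u_n(P_s(y_n))$. Then
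\[
\int_{[0,1]^6}|S|^6\,ds\le C_\ep M^\ep m^3\beta,\qquad\int_{[0,1]^6}|S|^{12}\,ds\le C_\ep M^{6+\ep}\beta.
\]
\end{proposition}

\begin{proof}
After an affine change of $y$, the points lie in $[0,1)$ and are $c/M$-separated, and $s$ ranges over a fixed bounded set. Choose $\phi\in\mathcal S(\RR^6)$ with compact Fourier support and $|\phi|\ge1$ on that set. Let $S_I$ be the part of $S$ with $y_n\in I$, and let $m_I$ be its number of terms. Integrating first in $s_0$ gives
\[
\|\phi\,u_n(P_s(y_n))\|_6^6\le C\beta.
\]

\step1{The linear estimate}
Translate $P_s$ by $\alpha(\sigma_0+\sigma_1y+\sigma_2y^2)$, where $\alpha=M^2/T\le1$. As a function of $\sigma$, the $n$th term has frequencies $\alpha\tau(1,y_n,y_n^2)$, while $\phi$ has bounded frequencies. Thus \eqref{eq:BD} with $\delta=1/M$ yields
\begin{equation}\label{eq:linear}
\|\phi S_I\|_6\le C_\ep M^\ep m_I^{1/2}\beta^{1/6}.
\end{equation}
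This proves the first assertion.

\step2{A bilinear estimate}
Fix a large integer $B$. Divide an interval $I$ of length $\ell\in[1/M,1]$ into $B$ equal parts, and let $I_1,I_2$ be nonadjacent parts. We claim that
\begin{equation}\label{eq:bilinear}
\|\phi S_{I_1}S_{I_2}\|_6^6\le C_{B,\ep}M^{6+\ep}\ell^{3/2}\beta.
\end{equation}
Measure lengths in the affine coordinate $z\in[0,1]$ on $I$, and put $\delta_*=M^{-1}\ell^{-5/2}$. Let $J_i\subset I_i$ be intervals of length at most $\delta$, where $\delta>\delta_*$. Choose $z_2\in J_2$, and set $\delta'=\max(\delta^{3/2},\delta_*)$. Translate $P_s$ by
\[
\alpha(z-z_2)^3(\sigma_0+\sigma_1z+\sigma_2z^2),\qquad\alpha=T^{-1}\delta'^{-2}\le\ell^5.
\]
The frequencies in $\sigma$ of the three factors of $\phi S_{J_1}S_{J_2}$ are as follows.
\begin{itemize}
\item Those of $\phi$ are $O(\alpha\ell^{-5})=O(1)$.
\item Those of $S_{J_2}$ are $O(\alpha T\delta^3)=O(1)$.
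\item Those of a term of $S_{J_1}$ are $\alpha\tau(z_n-z_2)^3(1,z_n,z_n^2)$. Their size is comparable to $\delta'^{-2}$, since $B^{-1}\le|z_n-z_2|\le1$.
\end{itemize}
So \eqref{eq:BD}, applied to the whole product, decouples $J_1$ into intervals of length at most $\delta'$. The same argument then decouples $J_2$.

Starting from $\delta=1/B$, we reach $\delta_*$ in $O(\log\log M)$ steps; no step is needed if $\delta_*\ge1/B$. The total loss is at most $C_{B,\ep}^{O(\log\log M)}M^{O(\ep)}$. After renaming $\ep$,
\[
\|\phi S_{I_1}S_{I_2}\|_6^2\le CM^\ep\sum_{J_1,J_2}\|\phi S_{J_1}S_{J_2}\|_6^2,
\]
where now $m_{J_2}\le C(1+M\ell\delta_*)\le C\ell^{-3/2}$. Use $|S_{J_2}|\le m_{J_2}$, and use \eqref{eq:linear} for $S_{J_1}$. The right side is then at most
\[
CM^{3\ep}\ell^{-3/2}m_{I_1}m_{I_2}\beta^{1/3}\le CM^{2+3\ep}\ell^{1/2}\beta^{1/3},
\]
which proves \eqref{eq:bilinear}.

\step3{Summation over scales}
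At each $s$, let $I_1$ be the part of $I$ for which $|S_{I_1}|$ is largest. If all nonadjacent parts satisfy $|S_{I_2}|\le|S_{I_1}|/B$, then $|S_I|\le4|S_{I_1}|$. Otherwise $|S_I|\le B^{3/2}|S_{I_1}S_{I_2}|^{1/2}$ for some nonadjacent $I_2$. Therefore
\[
|S_I|^{12}\le4^{12}\sum_{I_1}|S_{I_1}|^{12}+B^{18}\sum_{I_1,I_2\text{ nonadjacent}}|S_{I_1}S_{I_2}|^6.
\]
Iterate this $k=\lceil\log M/\log B\rceil$ times, starting from $[0,1)$, and integrate against $|\phi|^6$. The final intervals contain $O(1)$ points each, and there are $\ell^{-1}$ intervals of length $\ell$. Hence
\[
\int|\phi|^6|S|^{12}\le C_{B,\ep}4^{12k}\Big(M+\sum_{j<k}B^{-j/2}M^{6+\ep}\Big)\beta.
\]
Choosing $B$ so large that $4^{12k}\le CM^\ep$ completes the proof.
\end{proof}

\section{Spectral asymptotics}

\subsection{Reduction to the eigenspaces}
With the functions of Lemma \ref{lem:average}, put
\[
g_\lambda=q+\mu g_1+\mu^2g_2,\qquad g_1=q_0-\tfrac12q^2,\qquad g_2=q_{-1}-\tfrac12qg_1-\tfrac18q^3.
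\]
Let $p$ range over a bounded set of symbols. Assume that $q$, $g_\lambda$ and the function $f$ below belong to a set $\cF$ as in \S\ref{sec:short}.

\begin{proposition}\label{prop:reduce}
Let $G$ range over a bounded subset of $C^\infty([-2L,2L])$, with $\|G-\mathrm{id}\|_{C^1}\le\frac12$. Suppose that $f=G\circ g_\lambda+O(\mu^3)$ in $C^\infty(X)$ and $y_\nu=G(E_\nu)+O(\mu^3)$. There is $C_0$ such that, for any $c_\nu\in[C_0,4C_0]$ and either sign,
\[
\pm\lambda^{2-d}R(\lambda)\le\pm\sum_{\nu\in\cI}r_\nu(f;y_\nu\pm c_\nu\mu^3)+C\log M.
\]
\end{proposition}

\begin{proof}
The value of $\mu(\tilde p-\lambda)$ at $p_2=\lambda-ME$ is
\[
\Xi(E,\theta)=(1-\mu E)^{1/2}q+\mu q_0+\mu^2(1-\mu E)^{-1/2}q_{-1}-E.
\]
We have $\partial_E\Xi=-1+O(\mu)$, and the choice of $g_1,g_2$ gives $\Xi(g_\lambda(\theta),\theta)=O(\mu^3)$. Hence, for $\nu\in\cI$,
\[
\Xi(E_\nu,\cdot)=e_\nu^2(f-y_\nu)+O(\mu^3),
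\]
with $e_\nu$ and $e_\nu^{-1}$ bounded in $C^\infty(X)$.

By Lemma \ref{lem:blocks}(iii),(iv), the number of eigenvalues at most $\lambda$ of either operator $\tilde H\pm CH_0^{-1}$ on $\cH_\nu$ lies between the numbers $N_\nu(f;y_\nu\pm c_\nu\mu^3)$. For $\nu\notin\cI$ it is $D_\nu$ or $0$, and equals $D_\nu V(g_\lambda;E_\nu)$. By \eqref{eq:density},
\[
V(f;y_\nu\pm c_\nu\mu^3)=V(g_\lambda;E_\nu)+O(\mu^3\log M),\qquad\nu\in\cI.
\]
In view of Lemma \ref{lem:average} and the min-max principle, it remains to show that
\begin{equation}\label{eq:mainterm}
\sum_{\text{all }\nu}D_\nu V(g_\lambda;E_\nu)=(2\pi)^{-d}\vol\{p\le\lambda\}+Q(\lambda)+O(\lambda^{d-2}\log M).
\end{equation}

Put $b=\lambda-Mg_\lambda$. The left side is $\int_X\sum_{\nu\le b}D_\nu\,d\theta$. With $n=\lfloor b-d/2\rfloor$,
\[
\sum_{\nu\le b}D_\nu=\binom{n+d}d=\frac{b^d}{d!}-\frac{b^{d-1}}{(d-1)!}\psi(b-d/2)+O(\lambda^{d-2}).
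\]
The properties of $\Xi$ show that the boundary of $\{\tilde p\le\lambda\pm C/\lambda\}$ is a graph $p_2=b(\theta)+O(1/\lambda)$. By Lemma \ref{lem:average}, the first term therefore integrates to $(2\pi)^{-d}\vol\{p\le\lambda\}+O(\lambda^{d-2})$.

In the second term, expand $\psi$ in its Fourier series, whose $j$th coefficient is $O(1/|j|)$, and apply \eqref{eq:decay} with $\tau=2\pi jM$. Replacing $b^{d-1}$ by $\lambda^{d-1}$ costs $O(\lambda^{d-3/2}M^{-1})$. Removing $\mu g_2$ from the argument of $\psi$ costs at most
\[
C\lambda^{d-1}\sum_{j\ge1}\frac{\min(1,j/M)}{j^2M}=O(\lambda^{d-2}\log M).
\]
What remains is $Q(\lambda)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:det}}
Apply Proposition \ref{prop:reduce} with $G=\mathrm{id}$, $f=g_\lambda$, $y_\nu=E_\nu$ and $c_\nu=2C_0\lambda/\nu$. The two sums are $o(M)$, by Proposition \ref{prop:orbits} with $u=\pm2C_0\mu$. So $R(\lambda)=o(\lambda^{d-3/2})$. If $q$ has rank $3$, then $Q(\lambda)=O(\lambda^{d-7/4})$, which gives the last assertion.\qed

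\subsection{Proof of Proposition \ref{prop:example}}
Let $J=\frac12\sum_i(i-1)(x_i^2+\xi_i^2)$ and $m_0=d(d-1)/4$. Then $j=J/p_2$ is a Morse function on $X$ with range $[0,d-1]$. For $a\in[0,1]$ and small $\sigma$, let $Y=Y_a(j,\sigma)$ be the smooth solution of
\[
j-m_0\sigma^2=(1+\sigma Y-d\sigma^2/2)^{1/2}\,Y+aY^2
\]
which is nonnegative when $\sigma=0$ and $j\ge0$. Taking $\zeta$ to vanish on a large ball, set
\[
p^a=p_2+\zeta p_2^{1/2}Y_a(j,p_2^{-1/2}).
\]
Then $q+aq^2=j$, so $q$ is Morse.

Outside a null set, the periods of the flow of $j$ on $X$ are exactly the numbers $2\pi n$. Those of $\varphi_t$ are therefore $t=2\pi n(1+2aq)$, and at such times $D\varphi_t=I-4\pi na\,\ham_q\otimes dq$. This proves (i).

On the Hermite function with index $\alpha$, the operator $\Op_W(J)$ has eigenvalue $m=m_0+\sum(i-1)\alpha_i$. Since $\partial_jY_a>0$, Lemma \ref{lem:blocks}(iii),(iv) shows that the eigenvalues of $\Op_W(p^a)$ on $\cH_\nu$ are
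\begin{equation}\label{eq:eigen}
\nu+\nu^{1/2}Y_a(m/\nu,\nu^{-1/2})+O(\nu^{-3/2}),
\end{equation}
with the same multiplicities, uniformly in $a$.

Let $a$ be rational, let $k$ be a large integer, and put $\lambda=k^2+d/2$. For each $l\in[k/8,k/4]$ divisible by the denominator of $a$, take
\[
\nu=\lambda-l,\qquad m=m_0+kl+al^2.
\]
This pair occurs with multiplicity at least $c\lambda^{d-2}$: choose $\alpha_3,\dots,\alpha_d\le c\lambda$ freely and solve for $\alpha_2$ and $\alpha_1$. The equation for $Y$ gives $Y_a=l\nu^{-1/2}$, so \eqref{eq:eigen} equals $\lambda+O(\lambda^{-3/2})$.

Thus at least $c_a\lambda^{d-3/2}$ eigenvalues lie in $(\lambda-1/\lambda,\lambda+1/\lambda)$. By \eqref{eq:density} and \eqref{eq:mainterm}, the main terms vary by $O(\lambda^{d-2}\log\lambda)$ across this interval. Hence
\begin{equation}\label{eq:jump}
R(\lambda+1/\lambda)-R(\lambda-1/\lambda)\ge\tfrac12c_a\lambda^{d-3/2},
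\end{equation}
which proves (ii).

By \eqref{eq:eigen}, inequality \eqref{eq:jump} persists for parameters within $\lambda^{-2}$ of $a$. So for each $n$, the set of parameters for which $|R(\lambda)|>n\gamma(\lambda)\lambda^{d-3/2}$ for some $\lambda>n$ contains a dense open set. By Baire's theorem these sets have a common irrational point, which proves (iii).\qed

\subsection{A change of variables in the Gaussian measure}
We turn to the setting of Theorem \ref{thm:random}. The functions $\av v$ and $v-\av v$ are independent, and we condition on the latter. The operator is then determined by $q$. Its law $\PP$ is a Gaussian measure on the invariant part of $\cA_w$, with mean $\bar q\in\cA_w$.

The invariant harmonics of degree two embed $X$ in a Euclidean space, so Sard's theorem shows that $q$ is almost surely Morse. Since $\cA_w$ is separable, $\PP$ is inner regular. It therefore suffices to prove the theorem for almost every $q$ in an arbitrary compact set $\cK\subset\cA_w$ of Morse functions.

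Fix a small $\ep>0$. For $s\in[0,1]^6$ put
\[
\rho=M^{-\ep},\qquad G_s(E)=E+\rho P_s(E).
\]

\begin{lemma}\label{lem:gauss}
There is a compact convex set $\cB\subset C^\infty(X;\RR)$ containing $0$, and for large $\lambda$ there are continuous injections $\Theta_s\colon\cK\to\cA_w$, such that, uniformly in $s$,
\begin{enumerate}[(i)]
\item $\Theta_sq=G_s\circ g_\lambda+O(\mu^3)$ in $C^\infty(X)$, and both $\Theta_sq$ and $g_\lambda$ lie in $q+\rho\cB$;
\item $\PP(\Theta_s\cE)=(1+o(1))\PP(\cE)$, uniformly for Borel sets $\cE\subset\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take harmonics of degrees $l,l'$, extended with fixed homogeneities. Their product and their Poisson bracket restrict on $\Sph$ to polynomials of degree at most $l+l'+2$. These bilinear maps have $L^2$ bounds polynomial in $l,l'$. Since $w$ is subadditive and $w(l)/\log l\to\infty$, both operations are continuous on $\cA_w$. So are $\av$ and $\ham_0^{-1}(1-\av)$, which are bounded on $L^2$ and commute with $\pi_l$.

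By Lemma \ref{lem:average}, it follows that $G_s\circ g_\lambda=q+\rho\Psi(q)$, where $\Psi$ is a polynomial map with two properties, both uniform in $s$ and $\lambda$. It is bounded on bounded subsets of $\cA_w$. On such sets it is also Lipschitz from $C^{k+k_0}$ to $C^k$, for a fixed $k_0$ and every $k$.

Let $\Pi$ project onto the invariant harmonics with $e^{w(l)}\le M^4$. Their degrees, and the rank of $\Pi$, are $M^{o(1)}$. On bounded subsets of $\cA_w$ we have $(1-\Pi)u=O(M^{-3})$ in $C^\infty$ for invariant $u$. Consequently
\[
\Theta_sq=q+\rho\,\Pi\Psi(\Pi q)
\]
satisfies (i) for a suitable closed bounded, hence compact, set $\cB$.

This map fixes $(1-\Pi)q$, and acts on $y=\Pi q$ by $y\mapsto y+\rho\Pi\Psi(y)$. On the range of $\Pi$ we have $\|u\|_{C^{k_0}}\le M^{o(1)}\|u\|_{L^2}$. So on the convex hull of $\Pi\cK$, the derivative of this map is $I+O(M^{-\ep+o(1)})$ in the $L^2$ operator norm. The map is thus injective there, and its Jacobian is $1+o(1)$.

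The density of $y$ is proportional to $\exp(-\frac12|y-\Pi\bar q|_w^2)$, where $|u|_w^2=\sum e^{2w(l)}\|\pi_lu\|_{L^2}^2$. For every $\sigma<1$ we have $|\Pi u|_w\le M^{4(1-\sigma)}\|u\|_\sigma$. Hence $|y-\Pi\bar q|_w$ and $|\Pi\Psi(y)|_w$ are at most $M^{o(1)}$, and the map changes the density by a factor $1+o(1)$. The change of variables formula and Fubini's theorem give (ii).
\end{proof}

From now on $\cF=\cK+\rho_0\cB$, with $\rho_0>0$ so small that $\cF$ consists of Morse functions.

\subsection{Proof of Theorem \ref{thm:random}}
Below, the constants $C$ in exponents $C\ep$ are absolute.

\step1{A maximal estimate}
Fix a smooth probability density $\eta$ supported in $[2C_0,3C_0]$. For $f\in\cF$, let
\[
r_\nu^\pm(E)=\int r_\nu(f;E\pm c\mu^3)\eta(c)\,dc,
\]
and define
\[
S^*(f,s)=\max_\pm\sup_{0\le u\le\mu^2}\Big|\sum_\cI r_\nu^\pm(G_s(E_\nu+u))\Big|.
\]
We claim that, uniformly in $f$,
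\begin{equation}\label{eq:maximal}
\int_{[0,1]^6}S^*(f,s)^{12}\,ds\le CM^{6+C\ep}.
\end{equation}

The low frequency parts $\phi_0(D_E/\lambda)r_\nu^\pm$ contribute $O(1)$ to $S^*$, by Lemma \ref{lem:count}(iii). Decompose the rest smoothly into pieces $r_\nu^T$ with Fourier support in $T\le|\tau|\le4T$, where $T=2^jt_0\lambda/8$ and $j\ge0$. Put $\gamma_T=\min(1,M^3/T)$. The bound $|r_\nu|\le C\log M$, the bound $O(\lambda)$ on its total variation, and the smoothing by $\eta$ give
\begin{equation}\label{eq:pieces}
\|r_\nu^T\|_\infty\le C\gamma_T\log M,\qquad\|r_\nu^T\|_1\le C\gamma_T\lambda/T.
\end{equation}
The same bounds hold for $T^{-1}\partial_Er_\nu^T$.

Let $F_T(s,u)=\sum_\cI r_\nu^T(G_s(E_\nu+u))$. Split $\cI$ into $\lceil M^\ep\rceil$ arithmetic progressions. On each, apply Proposition \ref{prop:ridge}, with $M^{1-\ep}$ and $\rho T$ in place of $M$ and $T$, to suitable multiples of the functions $y\mapsto r_\nu^T(E_\nu+u+\rho y)$. This also applies to $T^{-1}\partial_uF_T$, because $G_s'$ is affine in $s$. For each $u$ we obtain
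\[
\|F_T\|_{L^{12}(ds)}+T^{-1}\|\partial_uF_T\|_{L^{12}(ds)}\le C\gamma_TM^{1/2+C\ep}(\lambda/T)^{1/12}.
\]
Now use H\"older's inequality in
\[
\sup_u|F_T|^{12}\le\lambda\int_0^{1/\lambda}|F_T|^{12}du+12\int_0^{1/\lambda}|F_T|^{11}|\partial_uF_T|\,du.
\]
The loss $1+T/\lambda$ is cancelled by the factor $\lambda/T$, so
\[
\big\|\sup_u|F_T|\big\|_{L^{12}(ds)}\le C\gamma_TM^{1/2+C\ep}.
\]
Since $\sum_T\gamma_T=O(\log M)$, this proves \eqref{eq:maximal}.

\step2{The upper bounds}
Let $\lambda'=\lambda+Mu$ with $0\le u\le\mu^2$. Passing from $\lambda$ to $\lambda'$ changes $g_\lambda$ by $O(\mu^3)$, and changes $E_\nu$ to $E_\nu+u+O(\mu^3)$. Apply Proposition \ref{prop:reduce} at $\lambda'$ with $f=\Theta_sq$ and $y_\nu=G_s(E_\nu+u)$, and average the shift against $\eta$. Indices at the ends of $\cI$ contribute zero. For every $s$ and every $q\in\cK$, this gives
\[
Z(\lambda):=\lambda^{2-d}\sup_{\lambda\le\lambda'<\lambda+\mu}|R(\lambda')|\le CS^*(\Theta_sq,s)+C\log M.
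\]
Take twelfth moments, use Lemma \ref{lem:gauss}(ii), and integrate in $s$. By \eqref{eq:maximal},
\[
\EE\big[1_\cK Z(\lambda)^{12}\big]\le C\,\EE\Big[1_\cF\int S^*(q,s)^{12}ds\Big]+C\log^{12}M\le C\lambda^{3+C\ep}.
\]

Cover $[\Lambda,2\Lambda]$ by $O(\Lambda^{3/2})$ intervals $[\lambda_i,\lambda_i+\lambda_i^{-1/2})$. By Markov's inequality and the Borel--Cantelli lemma, almost every $q\in\cK$ satisfies
\[
\sum_iZ(\lambda_i)^{12}=O(\Lambda^{9/2+C\ep}),\qquad\Lambda=2^j\to\infty.
\]
Bounding each term by the sum gives $R(\lambda)=O(\lambda^{d-2+3/8+C\ep})$. Multiplying the sum by $\Lambda^{-3/2}$ bounds the mean of $|\lambda^{2-d}R|^{12}$ by $O(\Lambda^{3+C\ep})$. Letting $\ep\to0$ along a sequence proves \eqref{eq:pointwise} and \eqref{eq:mean}.

\step3{Fluctuations when $d=2$}
Give $s$ a smooth probability density supported in $[0,1]^6$, and write $\PP_s,\EE_s$ for probability and expectation in $s$. For $f\in\cF$ put
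\[
\xi_\nu=(r_\nu-r_\nu^\flat)\big(G_s(E_\nu)-2C_0\mu^3\big),\qquad S(f,s)=\sum_\cI\xi_\nu.
\]
We claim that, if $\ep$ is fixed small enough, there is $c>0$ such that
\begin{equation}\label{eq:anti}
\PP_s\big(S(f,s)\ge cM^{1/2}\big)\ge c
\end{equation}
for all $f\in\cF$ and all large $\lambda$.

First, for $1\le k\le4$,
\begin{equation}\label{eq:orth}
\EE_s[\xi_{\nu_1}\cdots\xi_{\nu_k}]=O(M^{-\infty})\quad\text{if}\quad\prod_{i=2}^k|E_{\nu_1}-E_{\nu_i}|\ge M^{-9/5}.
\end{equation}
To see this, integrate by parts in the direction of the polynomial $\prod_{i\ge2}(y-E_{\nu_i})$. Among the factors only $\xi_{\nu_1}$ varies in this direction, and its frequencies are at least $c\lambda\rho M^{-9/5}=cM^{1/5-\ep}$. In particular, $\EE_sS=o(1)$ and $\EE_sS^2=\sum\EE_s\xi_\nu^2+o(1)$.

Each $f\in\cF$ has an interval of values of length at least $c$, at distance at least $c$ from its critical values, on which $c\le\partial_EV\le C$. There $r_\nu^\flat=O(h)$. Since $N_\nu$ is an integer and $D_\nu=\nu$, we also have $|r_\nu(E)|\ge\dist(\nu V(E),\ZZ)$. Varying $s_0$ moves the argument of $\xi_\nu$ over a distance comparable to $\rho\gg1/\nu$. Hence $\EE_s\xi_\nu^2\ge c$ for at least $cM$ indices, and $\EE_sS^2\ge cM$.

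Next we show that $\EE_sS^4\le CM^2$. Divide $\cI$ into consecutive blocks of $\lceil M^{3/5}\rceil$ indices, with sums $S_b$, and expand $(\sum S_b)^4$. Decompose $r_\nu-r_\nu^\flat$ dyadically as in Step 1; then \eqref{eq:pieces} holds with $\gamma_T=1$. The first part of Proposition \ref{prop:ridge}, summed over $T$, gives $\|S_b\|_{L^6(ds)}\le CM^{3/10+C\ep}$. So the terms whose block labels differ by at most $3$ contribute at most
\[
C\sum_b\EE_sS_b^4\le CM^{8/5+C\ep}\le CM^2.
\]
In every other term, the four indices split into two groups at distance at least $M^{3/5}$. If one group is a single index or a pair of distinct indices, then \eqref{eq:orth} applies. The only terms left have the form $\xi_\nu^2\xi_{\nu'}^2$. By Lemma \ref{lem:count}(i), their sum is at most
\[
3\Big(\sum\xi_\nu^2\Big)^2\le CM\sum\xi_\nu^4\le CM^2.
\]

H\"older's inequality now gives $\EE_s|S|\ge cM^{1/2}$. As $\EE_sS=o(1)$, the positive part of $S$ satisfies a bound of the same form. The Paley--Zygmund inequality yields \eqref{eq:anti}.

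\step4{The lower bound}
Suppose that \eqref{eq:lower} fails with positive probability. By Egorov's theorem on almost uniform convergence and inner regularity, we can choose $\cK$ with $\PP(\cK)>0$ on which $\Lambda^{-5/4}\int_\Lambda^{2\Lambda}|R|\to0$ uniformly along $\Lambda=2^j$. Then $\EE[1_\cK|R(\lambda)|]=o(M^{1/2})$ along some sequence $\lambda\to\infty$. Along this sequence, with $c$ as in \eqref{eq:anti}, the sets
\[
\cE=\{q\in\cK:|R(\lambda)|\le\tfrac12cM^{1/2}\}
\]
satisfy $\PP(\cE)\to\PP(\cK)$.

By Proposition \ref{prop:reduce} and Lemma \ref{lem:count}(iii), $S(\Theta_sq,s)\le R(\lambda)+C\log M$. Therefore
\[
\Theta_s\cE\subset\{f\in\cK+\rho\cB:S(f,s)<cM^{1/2}\}.
\]
Take probabilities and average over $s$. Lemma \ref{lem:gauss}(ii) and \eqref{eq:anti} give
\[
(1-o(1))\PP(\cK)\le(1-c)\,\PP(\cK+\rho\cB).
\]
The sets $\cK+\rho\cB$ decrease to $\cK$ as $\rho\to0$. So the right side tends to $(1-c)\PP(\cK)$, a contradiction. This proves \eqref{eq:lower}.\qed

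\end{document}
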